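\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\fmod}{\text{-}\mathrm{fmod}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
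\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Shifted Yangians and Taylor series on Bott--Samelson varieties]{Characters of shifted Yangians as Taylor series\\ on the bi-infinite Bott--Samelson variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Kamnitzer, Labelle, Leroux-Lapierre, Pinet and Weekes. It identifies the complexified Grothendieck ring of the integral category $\cO$ for simply-laced shifted Yangians with the Cox ring of the open bi-infinite Bott--Samelson variety. We prove the full statement, including equivariance and the description of each truncated category by the sections of a line bundle. The proof rests on one observation: $\ell$-characters are the Taylor series of sections in the standard coordinates on a Bott--Samelson variety. The two rings are therefore the same subring of a ring of formal series. We need no coproduct for truncations, no presentation of the Cox ring, no Demazure character formula and no cluster structure.
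\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Shifted Yangians and their Grothendieck ring}
Let $G$ be a simply connected simple complex algebraic group whose Dynkin diagram $I$ is simply-laced. Each weight $\mu$ of $G$ determines a \emph{shifted Yangian} $Y_\mu$ of the Langlands dual Lie algebra \cite{BK06,KWWY14,BFN19}, the case $\mu=0$ being Drinfeld's Yangian. The coproducts of \cite{FKPRW18} define a tensor product on the sum $\cO_{sh}=\bigoplus_\mu\cO_\mu$ of the categories $\cO$ of these algebras. Hernandez--Zhang \cite{HZ24} classified the simple objects $L(\psi)$ of $\cO_{sh}$ by their highest $\ell$-weights $\psi$, which are $I$-tuples of rational functions in a variable $u$. They also showed that the \emph{$\ell$-character} $\chi_\ell$ is multiplicative.

Choose a bipartition of $I$ into even and odd vertices. Write $i\equiv a$ if the vertex $i$ and the integer $a$ have the same parity, and let $I\times_2\Z$ be the set of such pairs $(i,a)$. Let $y_{i,a}$ be the $\ell$-weight with entry $u-a$ in position $i$ and $1$ elsewhere, and let $\cB$ be the group generated by the $y_{i,a}$ with $i\equiv a$. The \emph{integral category} $\cO_{sh}^\Z$ consists of the finite-length objects of $\cO_{sh}$ whose simple factors have highest $\ell$-weight in $\cB$. Our object of study is its complexified Grothendieck group
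\[ K:=K_\C(\cO_{sh}^\Z). \]

\subsection{Truncations and the isomorphism \texorpdfstring{$\Omega$}{Omega}}
A \emph{set of parameters} is a finite multiset $\bR=\{(p_1,r_1),\dots,(p_d,r_d)\}$ in $I\times_2\Z$. It determines a dominant weight $\la=\sum_k\varpi_{p_k}$ and quotients $Y^\la_\mu(\bR)$ of $Y_\mu$, the \emph{truncated shifted Yangians}. The objects of $\cO_{sh}$ which descend to these quotients form a subcategory $\cO^\la_{sh}(\bR)$. Using KLRW algebras, Kamnitzer--Tingley--Webster--Weekes--Yacobi \cite{KTWWY19b} constructed a $G$-action on each subspace
\[ K^\bR:=K_\C(\cO^\la_{sh}(\bR))\subseteq K. \]

Kamnitzer--Labelle--Leroux-Lapierre--Pinet--Weekes \cite{KLLPW26} found the geometry behind these spaces. They introduced the \emph{bi-infinite Bott--Samelson variety} $\cZ_\infty$, with line bundles $\cO_{i,a}(1)$ and $\cL_\bR=\bigotimes_k\cO_{p_k,r_k}(1)$, and an open part $\cZ_\infty^\circ$ with Cox ring $\cR$. The definitions are recalled in Section \ref{sec:BS}. The sections of $\cO_{i,a}(1)$ form the fundamental representation $V_i$ of $G$, whose highest weight vector we call $v_i$. Their main result is the following.

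\begin{introthm}[{\cite[Theorem 11]{KLLPW26}}]\label{thm:main}
The category $\cO^\Z_{sh}$ is closed under tensor products, and the $G$-actions on the subspaces $K^\bR$ extend uniquely to $K$. There is a unique $G$-equivariant algebra morphism
\[ \Omega:\cR\to K \]
which sends $v_i\in H^0(\cZ_\infty,\cO_{i,a}(1))$ to $[L(y_{i,a})]$ for all $(i,a)$. It is an isomorphism, and for every $\bR$ it restricts to an isomorphism of $G$-modules
\[ H^0(\cZ_\infty,\cL_\bR)\cong K_\C(\cO^\la_{sh}(\bR)). \]
\end{introthm}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}.

\subsection{Characters as Taylor series}
Let $e_i$ be the Chevalley generators of $\fg=\operatorname{Lie}G$, and put
\begin{equation}\label{eq:tXg}
t_{i,a}=\frac{\prod_{j\sim i}y_{j,a+1}}{y_{i,a}\,y_{i,a+2}},\qquad
X_a=\exp\Big(\sum_{i\equiv a}t_{i,a}e_i\Big),\qquad
g_a=X_{a-1}X_{a-2}X_{a-3}\cdots.
\end{equation}
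The theory of KLRW algebras provides a $G$-equivariant surjection $\pi_\bR$ from $V_\bR=V_{p_1}\otimes\dots\otimes V_{p_d}$ onto $K^\bR$. Let $v_i^*$ be the highest weight covector of $V_i$. Our starting point is a closed formula for $\ell$-characters.

\begin{introthm}[Theorem \ref{thm:char}]\label{thm:introchar}
For all vectors $u_k\in V_{p_k}$,
\[ \chi_\ell\big(\pi_\bR(u_1\otimes\dots\otimes u_d)\big)=\prod_{k=1}^d y_{p_k,r_k}\,\langle v_{p_k}^*,\,g_{r_k}u_k\rangle . \]
\end{introthm}

If the $t_{i,a}$ are read as complex numbers, then the products $g_a$ parametrize the standard affine chart of a Bott--Samelson variety. Expanding sections in this chart gives an algebra morphism $\ev$ from $\cR$ to a ring $\cE$ of formal series. It is injective because the chart is dense. Theorem \ref{thm:introchar} says exactly that the square
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=3em]
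V_\bR \ar[r,two heads,"\pi_\bR"] \ar[d,two heads,"\rho_\bR"'] & K^\bR \ar[d,hook,"\chi_\ell"]\\
H^0(\cZ_\infty,\cL_\bR) \ar[r,hook,"\ev"] & \cE
\end{tikzcd}
\end{equation}
commutes, where $\rho_\bR$ is multiplication of sections. So $\ev$ and $\chi_\ell$ have the same image, and we can \emph{define} $\Omega=\chi_\ell^{-1}\circ\ev$. All parts of Theorem \ref{thm:main} are then read off from \eqref{eq:square}.

\subsection{Relation to earlier work}
In \cite{KLLPW26}, the map $\Omega$ is built from generators and relations. The authors first show that the shifted coproducts descend to truncations, using generic simplicity of tensor products, Gelfand--Kirillov dimension and Coulomb branches. They then glue the $G$-actions, prove that multiplication is equivariant, present $\cR$ by four families of relations, and verify these relations in $K$. Finally they prove injectivity, either from Gibson's Demazure character formula \cite{Gib21} or from the cluster structures of \cite{GHL24,FL25a}. None of these steps occurs here.

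Besides textbook facts, we use four published results, all of which are also used in \cite{KLLPW26}. They are the basic properties of $\chi_\ell$ \cite{HZ24}, Webster's categorification of tensor products \cite{Web17}, the equivalence of \cite{KTWWY19b}, and the projective normality of Bott--Samelson varieties \cite{LLM02}. We state them as Theorems \ref{thm:HZ}, \ref{thm:Webster}, \ref{thm:KTWWY} and \ref{thm:LLM}. The second and third are already needed to define the $G$-module $K^\bR$. From \cite{KLLPW26} we take definitions and conventions, but we quote no result proved there. The elementary geometry of Sections \ref{sec:tower}--\ref{sec:cox}, Lemma \ref{lem:exhaust}, and the reduction of the surjectivity of $\rho_\bR$ to \cite{LLM02} have counterparts in that paper, and we include short proofs.

Several earlier ideas are close to Theorem \ref{thm:introchar}. The closest is the comparison of shuffle products with products of Gelfand--Tsetlin characters in \cite[Section 6]{KLLPW26}; here that comparison is replaced by the fact that a group element acts diagonally on a tensor product. Characters in truncated categories are also studied through KLR algebras in \cite{Ler25,VV25}. Expanding a function on a product of one-parameter subgroups is a standard device in total positivity and cluster theory \cite{BZ97,GLS11}, and the same chart is used for Newton--Okounkov bodies in \cite{Fuj15}. Nakashima and Kanakubo--Nakashima observed that such expansions of generalized minors produce monomials from the monomial crystal \cite{Nak13,KN16}. For finite-dimensional modules over quantum affine algebras, Francone--Leclerc \cite{FL25b} and Zeitlin \cite{Zei26} obtain $q$-characters from a discrete Miura transformation, and $\ev$ plays a similar role for category $\cO$. Geiss--Hernandez--Leclerc \cite{GHL26} describe the series attached to cluster monomials as limits of cluster expansions.

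\subsection{Outline of the paper}
\emph{Section \ref{sec:crystal}} contains one lemma on monomial crystals. \emph{Section \ref{sec:O}} recalls what we need about category $\cO$ and KLRW algebras, and proves Theorem \ref{thm:introchar}. \emph{Section \ref{sec:BS}} describes $\cZ_\infty$ and constructs $\ev$. \emph{Section \ref{sec:iso}} deduces Theorem \ref{thm:main}.

\subsection{Notation}\label{sec:notation}
Our group $G$ is denoted by $G^\vee$ in the introduction of \cite{KLLPW26}, and by $G$ in its second half. We write $i\sim j$ for adjacent vertices. Let $B_-$ be the Borel subgroup whose Lie algebra contains the Chevalley generators $f_i$. Duals of $G$-modules are regarded as right modules, so that $\langle xg,v\rangle=\langle x,gv\rangle$. The covector $v_i^*\in V_i^*$ takes the value $1$ on $v_i$ and vanishes on the other weight spaces. Thus
\begin{equation}\label{eq:vstar}
v_i^*e_j=0\ \text{ for } j\neq i,\qquad v_i^*e_i^2=0,\qquad v_i^*f_j=0\ \text{ for all }j .
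\end{equation}
We call $a$ the \emph{longitude} of $(i,a)$. Multisets in $I\times_2\Z$ are always listed by increasing longitude, with ties broken by a fixed total order on $I$. For such a multiset $\bS$, let $\bS!$ be the product of the factorials of its multiplicities.

Let $h$ be the Coxeter number and let $c_a=\prod_{i\equiv a}s_i$, a product of commuting simple reflections. We use the classical fact \cite[Ch.~V, \S6, Exercise 2]{Bou68} that
\begin{equation}\label{eq:w0}
c_{a+1}c_{a+2}\cdots c_{a+h}\ \text{ is a reduced expression for the longest element }w_0,\text{ for all }a\in\Z.
\end{equation}

\section{Monomial crystals}\label{sec:crystal}
This section sets up the ring in which characters and sections will be compared, and shows that the product monomial crystals exhaust $\cB$.

\subsection{Monomials and series}
Put $z_{i,a}=t_{i,a}^{-1}\in\cB$. These monomials are multiplicatively independent, as one sees by looking at the smallest longitude in a relation. Let $\Gamma$ be the group and $\Gamma_+$ the monoid that they generate, and write $m\le m'$ if $m'\in m\Gamma_+$. Each coset of $\Gamma$ is a directed set for this order. For a finite multiset $\bS$ in $I\times_2\Z$, put $y_\bS=\prod_{(i,a)\in\bS}y_{i,a}$ and $t_\bS=\prod_{(i,a)\in\bS}t_{i,a}$.

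Let $\C[[t]]$ be the ring of all formal sums $\sum_\bS c_\bS t_\bS$. Let $\cE$ be the space of formal sums $\sum_{\psi\in\cB}c_\psi\psi$ which are finite sums of series $mF$, with $m\in\cB$ and $F\in\C[[t]]$. It is a ring under the usual product of series.

\subsection{Product monomial crystals}
We recall the lowering operators of the monomial crystal \cite{Kas03}. For $m=\prod y_{i,a}^{m_{i,a}}$, let $\varphi_i(m)$ be the maximum of the sums $\sum_{b\ge a}m_{i,b}$ over $a\equiv i$. If $\varphi_i(m)>0$, then $\tilde f_im=t_{i,a-2}\,m$, where $a$ is the largest index attaining the maximum. Let $\cB(i,a)$ be the set of monomials obtained from $y_{i,a}$ by a possibly empty sequence of these operators. The \emph{product monomial crystal} of \cite{KTWWY19a} is the set of products
\[ \cB(\bR)=\cB(p_1,r_1)\cdots\cB(p_d,r_d). \]
Clearly $m\le y_\bR$ for all $m\in\cB(\bR)$. The next fact is well known.

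\begin{Lemma}\label{lem:exhaust}
Every $m\in\cB$ lies in some $\cB(\bR)$. In particular, $m\le y_\bR$ for some $\bR$.
\end{Lemma}

\begin{proof}
Since $\cB(\bR)\cB(\bR')=\cB(\bR\cup\bR')$, it suffices to treat $m=y_{j,b}^{-1}$. For a weight $\mu=\sum\mu_j\varpi_j$ and $s\in\Z$, let
\[ m_s(\mu)=\prod_{j\equiv s}y_{j,s}^{\mu_j}\prod_{j\not\equiv s}y_{j,s-1}^{\mu_j}. \]
If $\mu_j\ge0$ for all $j\equiv s$, then applying $\prod_{j\equiv s}\tilde f_j^{\mu_j}$ to $m_s(\mu)$ multiplies it by $\prod_{j\equiv s}t_{j,s-2}^{\mu_j}$, and the result is $m_{s-1}(c_s\mu)$. Start from $y_{i,a}=m_a(\varpi_i)$ and repeat this step $h$ times. By \eqref{eq:w0}, the positivity condition holds at each step, and we end at $m_{a-h}(w_0\varpi_i)$. Writing $w_0\varpi_i=-\varpi_{j}$, this is $y_{j,b}^{-1}$, where $b\in\{a-h,a-h-1\}$ has the parity of $j$. Every pair $(j,b)$ arises in this way.
\end{proof}

\section{Category \texorpdfstring{$\cO$}{O} and KLRW algebras}\label{sec:O}
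This section states the three representation-theoretic results that we use, and derives the character formula from them. Yangians are normalized by $\hbar=2$, as in \cite{KTWWY19b,KLLPW26}. Their defining relations play no role.

\subsection{\texorpdfstring{$\ell$}{l}-characters}
The algebra $Y_\mu$ contains commuting series $h_i(u)$, for $i\in I$. The category $\cO_\mu$ consists of the modules which are direct sums of finite-dimensional generalized weight spaces, with all weights lying below one of finitely many weights. Let $\mathfrak r\supseteq\cB$ be the group of $I$-tuples of ratios of monic polynomials in $u$. The $\ell$-character of an object $U$ is $\chi_\ell(U)=\sum_{\psi\in\mathfrak r}(\dim U_\psi)\,\psi$, where $U_\psi$ is the joint generalized eigenspace of the $h_i(u)$ with eigenvalue $\psi$.

\begin{Theorem}[{\cite[Theorems 3.12 and 3.14]{HZ24}}]\label{thm:HZ}
The simple objects of $\cO_{sh}$ are the highest $\ell$-weight modules $L(\psi)$, for $\psi\in\mathfrak r$. The module $L(\psi)\otimes L(\psi')$ lies in $\cO_{sh}$, and its $\ell$-character is $\chi_\ell(L(\psi))\chi_\ell(L(\psi'))$.
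\end{Theorem}

As in any category $\cO$, an object $U$ has finite composition multiplicities, and $\chi_\ell(U)$ is the possibly infinite sum $\sum_\psi[U:L(\psi)]\chi_\ell(L(\psi))$. The coefficients of such an expansion are unique, because $\chi_\ell(L(\psi))$ is $\psi$ plus terms of lower weight. Hence $\chi_\ell$ is injective on $K$, and
\begin{equation}\label{eq:finite}
\text{an object $U$ of $\cO_{sh}$ with $\chi_\ell(U)\in\chi_\ell(K)$ belongs to $\cO^\Z_{sh}$.}
\end{equation}
Until Section \ref{sec:iso}, we regard $K$ only as a vector space.

The truncation $Y_\mu^\la(\bR)$ is the image of $Y_\mu$ in an algebra of difference operators \cite[Appendix B]{BFN19}. It contains the commuting coefficients of monic polynomials $A_i(u)$ such that
\[ h_i(u)=\prod_{(i,r)\in\bR}(u-r)\cdot\frac{\prod_{j\sim i}A_j(u-1)}{A_i(u)A_i(u-2)} . \]
For a finite multiset $\bS$ in $I\times_2\Z$ and an object $U$ of $\cO^\la_{sh}(\bR)$, let $W_\bS(U)$ be the joint generalized eigenspace on which each $A_i(u)$ has eigenvalue $\prod_{(i,s)\in\bS}(u-s)$. By the above formula, $W_\bS(U)$ has $\ell$-weight $y_\bR t_\bS$.

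\subsection{KLRW algebras}
Fix $\bR$. A \emph{word} is a finite sequence of black and red letters, both labelled by $I$, whose red letters read $p_1,\dots,p_d$ from left to right. The KLRW algebra $T^\bR$ of the list $(\varpi_{p_1},\dots,\varpi_{p_d})$ is a finite-dimensional algebra with an idempotent $e(\bj)$ for each word $\bj$ \cite{Web17}. We use the convention in which $e(\bj)=0$ if $\bj$ ends with a black letter. The category $T^\bR\fmod$ of finite-dimensional modules carries a categorical $\fg$-action.

To a sequence $\bj$ of black and red letters we attach a covector $v^*_\bj$ by reading $\bj$ from right to left. Start with $v^*_\emptyset=1$ in the trivial module, and put
\begin{equation}\label{eq:vj}
v^*_{i\,\bj}=v^*_\bj\, e_i\quad\text{for a black letter }i,\qquad
v^*_{p\,\bj}=v_p^*\otimes v^*_\bj\quad\text{for a red letter }p .
\end{equation}
Here $e_i$ acts on the whole tensor product built so far. If $\bj$ is a word, then $v^*_\bj\in V_\bR^*$.

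\begin{Theorem}[{\cite[Theorem 4.38]{Web17}}]\label{thm:Webster}
There is an isomorphism of $\fg$-modules $K_\C(T^\bR\fmod)\cong V_\bR$ under which $\dim e(\bj)M=\langle v^*_\bj,[M]\rangle$ for all words $\bj$ and all modules $M$.
\end{Theorem}

\begin{Rem}
Webster states this for projective modules: the class of the projective module of $\bj$ is the vector built by the recursion \eqref{eq:vj}, with $f_i$ acting on the left in place of $e_i$ on the right. Theorem \ref{thm:Webster} is the transpose of his statement at $q=1$, for the perfect pairing $([T^\bR e],[M])\mapsto\dim eM$. His diagrams are the mirror images of ours.
\end{Rem}

Given a finite multiset $\bS$ in $I\times_2\Z$, let $\bj(\bS)$ be the word obtained by listing $\bR$ in red and $\bS$ in black, by increasing longitude. At each longitude the red letters come first.

\begin{Theorem}[{\cite[Theorems 1.2 and 5.2, Lemma 3.11, Corollary 5.22]{KTWWY19b}}]\label{thm:KTWWY}
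There is an idempotent $e_\bR\in T^\bR$, which is a sum of idempotents $e(\bj)$ including all the $e(\bj(\bS))$, and an equivalence
\[ \Theta:e_\bR T^\bR e_\bR\fmod\to\cO^\la_{sh}(\bR), \]
with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $\Theta(N)$ is the direct sum of its subspaces $W_\bS$, and
\[ \dim W_\bS(\Theta(N))=\frac1{\bS!}\dim e(\bj(\bS))N. \]
\item The categorical $\fg$-action descends along the quotient functor $M\mapsto e_\bR M$.
\item The simple objects of $\cO^\la_{sh}(\bR)$ are the $L(\psi)$ with $\psi\in\cB(\bR)$.
\end{enumerate}
\end{Theorem}

The algebra $e_\bR T^\bR e_\bR$ is the \emph{parity KLRW algebra}. In \cite{KTWWY19b}, the space $W_\bS$ is described by a divided power idempotent, which accounts for the factor $1/\bS!$. By definition, the $G$-action on $K^\bR$ is the one given by (b) and $\Theta$. Hence $[M]\mapsto[\Theta(e_\bR M)]$ is a $G$-equivariant map
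\[ \pi_\bR:V_\bR\cong K_\C(T^\bR\fmod)\longrightarrow K^\bR . \]
It is surjective, since every $e_\bR T^\bR e_\bR$-module has the form $e_\bR M$. By (c) and Lemma \ref{lem:exhaust},
\begin{equation}\label{eq:Ksum}
K=\sum_\bR K^\bR .
\end{equation}

\subsection{The character formula}
Each monomial $t_\bS$ involves only finitely many factors of the product $g_a$ in \eqref{eq:tXg}. We therefore have well-defined series
\[ \gamma_{i,a}=v_i^*g_a\in V_i^*\otimes\C[[t]] . \]

\begin{Theorem}\label{thm:char}
For all $v\in V_\bR$, we have
\[ \chi_\ell(\pi_\bR(v))=y_\bR\,\langle\gamma_{p_1,r_1}\otimes\dots\otimes\gamma_{p_d,r_d},\,v\rangle\in\cE . \]
\end{Theorem}

\begin{proof}
By Theorems \ref{thm:Webster} and \ref{thm:KTWWY}(a), the left-hand side equals $y_\bR\langle\Sigma,v\rangle$, where
\[ \Sigma=\sum_\bS\frac{t_\bS}{\bS!}\,v^*_{\bj(\bS)} . \]
For $s\in\Z$, let $\Sigma_s$ be the same sum formed using only the letters, red and black, of longitude at least $s$. If $s$ exceeds all the $r_k$, then $\Sigma_s=1$, since the $e_i$ kill the trivial module.

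A sequence contributing to $\Sigma_s$ consists of the red letters of longitude $s$, then some black letters of longitude $s$, then a sequence contributing to $\Sigma_{s+1}$. The $e_i$ with $i\equiv s$ commute, so the sum over the black letters of longitude $s$ gives the operator
\[ \prod_{i\equiv s}\ \sum_{n\ge0}\frac{t_{i,s}^n\,e_i^n}{n!}=X_s . \]
Hence \eqref{eq:vj} yields $\Sigma_s=\big(\bigotimes_{r_k=s}v_{p_k}^*\big)\otimes(\Sigma_{s+1}X_s)$. Being an exponential, $X_s$ acts diagonally on tensor products. By descending induction on $s$,
\[ \Sigma_s=\bigotimes_{r_k\ge s}v^*_{p_k}X_{r_k-1}X_{r_k-2}\cdots X_s . \]
Letting $s\to-\infty$ gives $\Sigma=\bigotimes_k\gamma_{p_k,r_k}$.
\end{proof}

\begin{Example}
Let $G=\mathrm{SL}_2$ and drop the index $i$. For $\bR=\{a\}$, the vectors $v$ and $fv$ give the characters
\[ Q_a=y_a\qquad\text{and}\qquad \widetilde Q_a=y_a(t_{a-2}+t_{a-4}+\cdots)=y_{a-2}^{-1}+\cdots \]
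of the prefundamental modules $L(y_a)$ and $L(y_{a-2}^{-1})$. The quantum Wronskian relation is visible at once: $Q_a\widetilde Q_{a+2}-\widetilde Q_aQ_{a+2}=y_ay_{a+2}t_a=1$.
\end{Example}

\section{Bott--Samelson varieties and Taylor series}\label{sec:BS}
In this section, we recall the definitions of $\cZ_\infty$ and $\cR$ and embed $\cR$ into $\cE$. Yangians do not appear.

\subsection{A tower of projective lines}\label{sec:tower}
For $J\subseteq I$, let $\Fl_J$ be the $G$-orbit of $([v_j^*])_{j\in J}$ in $\prod_{j\in J}\PP(V_j^*)$. It is a partial flag variety, whose dimension is the number of positive roots with support meeting $J$. Put $\Gr(i)=\Fl_{\{i\}}$ and $\Fl=\Fl_I=B_-\backslash G$. Points $x\in\Gr(i)$ and $x'\in\Gr(j)$ are \emph{incident} if $(x,x')\in\Fl_{\{i,j\}}$.

\begin{Def}[\cite{KLLPW26}]
For $n\ge0$, let $\cZ_n$ be the scheme of arrays of points $x_{i,a}\in\Gr(i)$, indexed by the $(i,a)\in I\times_2\Z$ with $-n\le a\le n+1$, such that $x_{i,a}$ is incident to $x_{j,a+1}$ whenever $i\sim j$. Let $\cZ_n^\circ$ be the open subset where $x_{i,a}\ne x_{i,a+2}$ for all $(i,a)$. The pro-varieties $\cZ_\infty$ and $\cZ_\infty^\circ$ are the formal inverse limits over $n$. Their Picard groups and spaces of sections are the corresponding direct limits.
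\end{Def}

\begin{Rem}
In \cite{KLLPW26} the limit runs over all pairs of height functions, among which our windows are cofinal. Incidence is written there as $x\otimes x'\subseteq V(\varpi_i+\varpi_j)^*$. These are the classical quadratic equations of $\Fl_{\{i,j\}}$; see \cite[Section 3.5]{BrKu05}.
\end{Rem}

Let $P_a$ be the parabolic subgroup generated by $B_-$ and the $\exp(\C e_i)$ with $i\equiv a$. The following description goes back to Magyar \cite{Mag98}.

\begin{Lemma}\label{lem:tower}
The coordinates of longitudes $a$ and $a+1$ form a flag $F_a\in\Fl$. This identifies $\cZ_n$ with the variety of sequences $(F_{-n},\dots,F_n)$ in which $F_a$ and $F_{a+1}$ have the same image in $P_a\backslash G$.
\end{Lemma}

\begin{proof}
Let $Y\subseteq\prod_i\Gr(i)$ be the subscheme defined by incidence along the edges of $I$. It contains $\Fl$. Choose a base vertex $o$ of the tree $I$. We can build $Y$ from $\Gr(o)$ by adding one vertex $j$ at a time, each step being a base change of $\Fl_{\{i,j\}}\to\Gr(i)$, where $i$ is the parent of $j$. Thus $Y$ is smooth and irreducible. The relative dimension of this step is the number of positive roots whose support contains $j$ but not $i$. The support of a root is connected, so it has exactly one vertex which is either $o$ or has its parent outside the support. Hence $\dim Y$ is the number of positive roots, and $Y=\Fl$.

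It remains to note that $F_a$ and $F_{a+1}$ share the coordinates of longitude $a+1$, and that these coordinates give the image of either flag in $\Fl_{\{j\,\mid\,j\not\equiv a\}}=P_a\backslash G$.
\end{proof}

The vertices $i\equiv a$ are pairwise non-adjacent, so $B_-\backslash P_a$ is a product of projective lines. Explicitly, if $F_a=B_-g$, $i\equiv a$ and $j\not\equiv a$, then $x_{i,a}$, $x_{j,a+1}$ and $x_{i,a+2}$ are spanned by
\begin{equation}\label{eq:lifts}
\hat x_{i,a}=v_i^*g,\qquad \hat x_{j,a+1}=v_j^*g,\qquad \hat x_{i,a+2}=(\alpha_i v_i^*+\beta_i v_i^*e_i)g,
\end{equation}
and the points $[\alpha_i:\beta_i]\in\PP^1$ can be chosen freely. Thus $\cZ_n$ is a tower of $\PP^1$-bundles over $\Fl$. In particular, it is smooth and irreducible, and $\cZ_{n+1}\to\cZ_n$ is surjective.

\subsection{The Cox ring}\label{sec:cox}
Let $\cO_{i,a}(1)$ be the dual of the tautological line bundle $x_{i,a}$. For $m=\prod y_{i,a}^{m_{i,a}}\in\cB$, put
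\[ \cL_m=\bigotimes\cO_{i,a}(m_{i,a})\qquad\text{and}\qquad H_m=H^0(\cZ_\infty,\cL_m), \]
so that $\cL_\bR=\cL_{y_\bR}$. We view an element of $H_m$ as a function of non-zero vectors $\hat x_{i,a}\in x_{i,a}$ which is homogeneous of degree $m_{i,a}$ in $\hat x_{i,a}$. By the tower description, $m\mapsto\cL_m$ identifies $\cB$ with $\Pic(\cZ_\infty)$.

The covectors $v_i^*\wedge v_i^*e_i$ and $\bigotimes_{j\sim i}v_j^*$ are killed by all the $f_k$ and have the same weight. They therefore generate isomorphic irreducible modules, which we identify by matching these two covectors. By \eqref{eq:lifts}, there is a $G$-invariant section $\sigma_{i,a}\in H_{z_{i,a}}$ such that
\begin{equation}\label{eq:sigma}
\hat x_{i,a}\wedge\hat x_{i,a+2}=\sigma_{i,a}\cdot\bigotimes_{j\sim i}\hat x_{j,a+1},
\end{equation}
and its value on the vectors \eqref{eq:lifts} is $\beta_i$. So the divisor of $\sigma_{i,a}$ is the prime divisor $\{x_{i,a}=x_{i,a+2}\}$. Removing these divisors gives $\Pic(\cZ_\infty^\circ)=\cB/\Gamma$.

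For $m\le m'$, multiplication by the appropriate monomial in the $\sigma_{i,a}$ is an inclusion $\cL_m\subseteq\cL_{m'}$ which is an isomorphism over $\cZ^\circ_\infty$. These maps identify the restrictions of all the $\cL_m$, for $m$ in a coset $\tau\in\cB/\Gamma$, with a single line bundle $\cL_\tau$. They are compatible with tensor products and with the $G$-action.

\begin{Def}[\cite{KLLPW26}]
The \emph{Cox ring} of $\cZ_\infty^\circ$ is $\cR=\bigoplus_{\tau\in\cB/\Gamma}\cR_\tau$, where $\cR_\tau=H^0(\cZ_\infty^\circ,\cL_\tau)$.
\end{Def}

A section over $\cZ_n^\circ$ extends to $\cZ_n$ after multiplication by a monomial in the $\sigma_{i,a}$. Hence $\cR_\tau$ is the directed union of its subspaces $H_m$, for $m\in\tau$. By Lemma \ref{lem:exhaust}, each $H_m$ lies in some $H_{y_\bR}$. Thus
\begin{equation}\label{eq:Rsum}
\cR_\tau=\bigcup_{m\in\tau}H_m\qquad\text{and}\qquad\cR=\sum_\bR H^0(\cZ_\infty,\cL_\bR).
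\end{equation}

\subsection{Restriction to ordinary Bott--Samelson varieties}
The \emph{Bott--Samelson variety} $Z$ of a sequence $(i_1,\dots,i_r)$ in $I$ parametrizes sequences of flags $B_-=F^0,F^1,\dots,F^r$ in which $F^k$ differs from $F^{k-1}$ at most in its $i_k$-component. Let $q_k:Z\to\PP(V_{i_k}^*)$ be this component of $F^k$.

\begin{Theorem}[{\cite[Theorem 6]{LLM02}}]\label{thm:LLM}
For any sequence $(i_1,\dots,i_r)$, reduced or not, and any integers $n_k\ge0$, the natural map
\[ \bigotimes_kV_{i_k}^{\otimes n_k}\longrightarrow H^0\Big(Z,\bigotimes_kq_k^*\cO(n_k)\Big) \]
is surjective.
\end{Theorem}

In \cite{LLM02} this is stated with the quotient $V(n_k\varpi_{i_k})$ of $V_{i_k}^{\otimes n_k}$, through which the map factors; see also \cite[Section 2.2]{Fuj15}.

Let $Z_n\subseteq\cZ_n$ be the locus where $F_{-n}=B_-$. By \eqref{eq:lifts}, it is the Bott--Samelson variety of the sequence which lists the vertices $i\equiv a$ for $a=-n,\dots,n-1$ in turn. Its maps $q_k$ are the coordinates $x_{i,a}$ with $-n+2\le a\le n+1$.

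\begin{Lemma}\label{lem:onto}
The projection $Z_{n+h}\to\cZ_n$ is surjective. Hence a section of a line bundle on $\cZ_n$ is determined by its pullback to $Z_{n+h}$.
\end{Lemma}

\begin{proof}
By \eqref{eq:w0} and the Bruhat decomposition, $P_{-n-1}P_{-n-2}\cdots P_{-n-h}=G$. So any flag $F_{-n}$ can be reached from $F_{-n-h}=B_-$. At the other end, take $F_a=F_n$ for $a>n$. The second claim follows because $\cZ_n$ is reduced.
\end{proof}

Define a $G$-equivariant map $\rho_\bR:V_\bR\to H^0(\cZ_\infty,\cL_\bR)$ by
\begin{equation}\label{eq:rho}
\rho_\bR(v)=\langle\hat x_{p_1,r_1}\otimes\dots\otimes\hat x_{p_d,r_d},\,v\rangle .
\end{equation}

\begin{Proposition}\label{prop:rho}
The map $\rho_\bR$ is surjective.
\end{Proposition}

\begin{proof}
Take $f\in H^0(\cZ_n,\cL_\bR)$, where $n$ is so large that $|r_k|\le n$ for all $k$. Since $h\ge2$, each $x_{p_k,r_k}$ is one of the maps $q_l$ on $Z_{n+h}$. Theorem \ref{thm:LLM} gives $v\in V_\bR$ such that $f$ and $\rho_\bR(v)$ agree on $Z_{n+h}$. By Lemma \ref{lem:onto}, $f=\rho_\bR(v)$.
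\end{proof}

\subsection{Taylor series of sections}
Give the $t_{i,a}$ complex values, all but finitely many of them zero. Then $g_a\in G$, and $g_{a+1}=X_ag_a$ with $X_a\in P_a$. By Lemma \ref{lem:tower}, the flags $F_a=B_-g_a$ define a point of $\cZ_\infty$. Its coordinate $x_{i,a}$ is spanned by $\gamma_{i,a}=v_i^*g_a$.

We can thus evaluate any $f\in H_m$ at $\hat x_{i,a}=\gamma_{i,a}$. The result is a regular function on each finite-dimensional coordinate subspace of the space of $t$'s. These polynomials are compatible under restriction, so they define a series $f(\gamma)\in\C[[t]]$. Put
\[ \ev(f)=m\cdot f(\gamma)\in\cE . \]

\begin{Proposition}\label{prop:ev}
The maps $\ev:H_m\to\cE$ define an injective algebra morphism $\ev:\cR\to\cE$.
\end{Proposition}

\begin{proof}
Clearly $\ev(ff')=\ev(f)\ev(f')$. For $i\equiv a$ and $j\sim i$, equation \eqref{eq:vstar} gives
\[ \gamma_{i,a}=v_i^*g_a,\qquad\gamma_{j,a+1}=v_j^*X_ag_a=v_j^*g_a,\qquad\gamma_{i,a+2}=v_i^*X_{a+1}X_ag_a=(v_i^*+t_{i,a}v_i^*e_i)g_a . \]
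Comparing with \eqref{eq:lifts}, we get $\sigma_{i,a}(\gamma)=t_{i,a}$, and so
\[ \ev(\sigma_{i,a})=z_{i,a}t_{i,a}=1 . \]
Thus $\ev$ is compatible with the inclusions $H_m\subseteq H_{m'}$. By \eqref{eq:Rsum}, it defines an algebra morphism on $\cR$.

The series in $\ev(\cR_\tau)$ are supported on $\tau$, so by \eqref{eq:Rsum} it suffices to prove injectivity on each $H_m$. Suppose that $f\in H^0(\cZ_n,\cL_m)$ and $f(\gamma)=0$. Let $t_{i,a}$ vary for $-n-h\le a<n+h$, and set the other variables to zero. The resulting points of $Z_{n+h}$ are obtained by choosing $[\alpha_i:\beta_i]=[1:t_{i,a}]$ at each step of the tower, so they form a dense subset. Hence $f$ vanishes on $Z_{n+h}$, and $f=0$ by Lemma \ref{lem:onto}.
\end{proof}

\section{Identification of the two rings}\label{sec:iso}
We now compare the embeddings of $K$ and $\cR$ into $\cE$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
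By \eqref{eq:rho} and Theorem \ref{thm:char}, we have
\[ \ev(\rho_\bR(v))=y_\bR\,\langle\gamma_{p_1,r_1}\otimes\dots\otimes\gamma_{p_d,r_d},v\rangle=\chi_\ell(\pi_\bR(v)) \]
for all $v\in V_\bR$. That is, the square \eqref{eq:square} commutes. Since $\rho_\bR$ and $\pi_\bR$ are surjective,
\[ \ev\big(H^0(\cZ_\infty,\cL_\bR)\big)=\chi_\ell(K^\bR). \]
Summing over $\bR$ and using \eqref{eq:Ksum} and \eqref{eq:Rsum}, we get $\ev(\cR)=\chi_\ell(K)$. Both $\ev$ and $\chi_\ell$ are injective, so
\[ \Omega:=\chi_\ell^{-1}\circ\ev:\cR\to K \]
is a linear isomorphism. It maps $H^0(\cZ_\infty,\cL_\bR)$ onto $K^\bR$ and satisfies $\Omega\circ\rho_\bR=\pi_\bR$.

\emph{Multiplication.} The space $\chi_\ell(K)=\ev(\cR)$ is a subring of $\cE$. By Theorem \ref{thm:HZ} and \eqref{eq:finite}, the tensor product of two simple objects of $\cO^\Z_{sh}$ lies in $\cO^\Z_{sh}$. As $\otimes$ is exact, $\cO^\Z_{sh}$ is closed under tensor products and $\chi_\ell$ is multiplicative on $K$. Hence $\Omega$ is an isomorphism of algebras.

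\emph{Equivariance.} The maps $\rho_\bR$ and $\pi_\bR$ are $G$-equivariant and $\rho_\bR$ is surjective. So $\Omega$ restricts to an isomorphism of $G$-modules $H^0(\cZ_\infty,\cL_\bR)\cong K^\bR$. Transporting the $G$-action of $\cR$ along $\Omega$ therefore gives an action on $K$ which extends the given action on every $K^\bR$. It is the only such action, by \eqref{eq:Ksum}.

\emph{Normalization and uniqueness.} The section $v_i$ of $\cO_{i,a}(1)$ has $\ev(v_i)=y_{i,a}$. This is the $\ell$-character of the one-dimensional module $L(y_{i,a})$, so $\Omega(v_i)=[L(y_{i,a})]$. By Proposition \ref{prop:rho} and \eqref{eq:Rsum}, the $G$-translates of these sections generate the algebra $\cR$. Hence no other equivariant algebra morphism has this property.
\end{proof}

\begin{Rem}
Since $\cB(\bR)\subseteq y_\bR\Gamma$, the proof also shows that $\Omega$ maps $\cR_\tau$ onto the span of the classes $[L(\psi)]$ with $\psi\in\tau$. In other words, $\Omega$ is equivariant for the torus with character lattice $\cB/\Gamma$, called $A$ in \cite{KLLPW26}.
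\end{Rem}

\begin{Rem}
Some ingredients of the original proof now become consequences. The group $G$ acts on $K$ by algebra automorphisms, and Proposition \ref{prop:rho} gives $K^\bR\cdot K^{\bR'}=K^{\bR\cup\bR'}$. The relations which underlie the extended $QQ$-system are the images under $\Omega$ of \eqref{eq:sigma}, since $\sigma_{i,a}=1$ in $\cR$. On the other hand, our argument takes place in Grothendieck groups. It does not reprove the existence of coproducts for the algebras $Y^\la_\mu(\bR)$ themselves, which is a separate theorem of \cite{KLLPW26}.
\end{Rem}

\end{document}
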